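# A short proof of the differential Puiseux theorem in Hahn fields of finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matusinski's differential Puiseux theorem concerns a formal differential equation over a Hahn field of finite rank. It says that a series either has its support controlled by the supports of the equation and the derivation, or stabilises the valuation of the equation after a controlled initial part. We give a short proof whose only outside ingredient is Neumann's lemma on well-ordered sets. It uses no induction on the rank or on the Weierstrass order. We also show that l'Hospital's rule, which both proofs use, is necessary.

## 1. The theorem

### Setting

Let $\Gamma=\mathbb R^r$, ordered lexicographically, with standard basis $e_1,\dots,e_r$. Let $K$ be the field of series $a=\sum_{\alpha\in\Gamma}a_\alpha t^\alpha$ with real coefficients and well-ordered support. Put $v(a)=\min\operatorname{Supp}a$, $v(0)=\infty$, $\mathfrak m=\{a:v(a)>0\}$ and $t_k=t^{e_k}$. Subscripts as in $a_{<\alpha}$ or $X_{\ge\alpha}$ restrict a series or a set to the indicated exponents.

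The field $K$ carries a derivation
$$a'=\sum_{k=1}^r\ell_k\sum_\alpha\alpha_k\,a_\alpha t^\alpha,\qquad \ell_k=t_k'/t_k\neq0,$$
which is of Hardy type. We use only two of the properties listed in [M, §2.2]:

- **(HD3)** $v(\ell_1)<\dots<v(\ell_r)$.
- **(LH)** If $v(a)\ge v(b)>0$, then $v(a')\ge v(b')$.

Property (LH) is part of l'Hospital's rule, called (HD4) in [M]. That rule is an axiom for Hardy type derivations in [KM, §4]. In [M] it is stated as a consequence of the other axioms, which it is not. Section 4 shows that when those axioms hold and (LH) fails, the theorem is false. So assuming (LH) loses nothing.

Let $Z=(Z_0,\dots,Z_n)$. The support of an element of $K[[Z]]$, or of a vector or matrix over $K$, is the union of the supports of its coefficients or entries. Fix a nonzero $F\in K[[Z]]$ with well-ordered support, and write
$$\operatorname{jet}u=(u,u',\dots,u^{(n)}),\qquad F[u]=F(\operatorname{jet}u).$$
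The value $F[u]$ is defined whenever $\operatorname{jet}u\in\mathfrak m^{n+1}$; see §2.1.

Write $\langle X\rangle$ for the additive monoid generated by $X$. The *elementary transformations* of well-ordered sets $X,Y\subseteq\Gamma_{\ge0}$ are
$$X+Y,\qquad\langle X\rangle,\qquad X+\mathbb N\alpha\ \ (\alpha>0),\qquad X_{\ge\beta}-\beta\ \ (\beta\in\Gamma).$$
Let $\mathcal E$ be the family of sets obtained from $\operatorname{Supp}F,\operatorname{Supp}\ell_1,\dots,\operatorname{Supp}\ell_r$ by finitely many of these transformations. Each starting set is first moved into $\Gamma_{\ge0}$ by the last transformation, with $\beta$ its minimum.

**Theorem 1.** *Let $y\in K$ satisfy $v(y^{(i)})>0$ for $0\le i\le n$. There is a well-ordered set $R\in\mathcal E$, with $R\subseteq\Gamma_{>0}$, for which one of the following holds.*

1. *$\operatorname{Supp}y\subseteq R$.*
2. *There is $\alpha\in\operatorname{Supp}y$ such that $\operatorname{Supp}y_{<\alpha}\subseteq R$ and*
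$$v(F[u])=v(F[y])<\infty\quad\text{for every }u\in K\text{ with }v(u-y)\ge\alpha .$$

*In particular, if $F[y]=0$, then $\operatorname{Supp}y\subseteq R$.*

In case 2, let $u$ run over the initial parts of $y$ that extend $y_{<\alpha}$. The conclusion then says that $y$ *stabilises on $F$ with initial part $y_{<\alpha}$*. Thus Theorem 1 contains the main theorem of [M, §2.3].

### Previous results

In rank one, finiteness theorems for the exponents of solutions are due to Grigoriev and Singer [GS], J. Cano [C], and F. Cano, Moussu and Rolin [CMR]; see also [CF1]. For polynomial equations in rank one, J. Cano and Fortuny Ayuso [CF2] give a short proof of a bound on the rational rank of the support. Van der Hoeven [H, Cor. 8.38] proves that well-ordered transseries solutions of polynomial differential equations with grid-based coefficients are grid-based.

None of these covers formal equations with arbitrary well-ordered supports in arbitrary finite rank. The only proof I know in that generality is Matusinski's, which occupies most of [M]. It splits $y$ according to Archimedean classes and runs a transfinite induction on pairs (Weierstrass order, class). The induction repeatedly applies additive conjugations, multiplicative conjugations and changes of derivation. Each of these needs its own formulas and support estimates, in several cases.

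### What is new

The contribution is the proof. It rests on three simplifications.

- We work only at the first place where $\operatorname{Supp}y$ escapes control. A single Archimedean class matters there, so there is no induction on the rank.
- One change of variable and derivation suffices. A Vandermonde argument justifies it without computing its coefficients.
- We expand the equation at $y$ itself and select the dominant degree once. Degree zero gives stabilisation. Any positive degree gives a contradiction, so there is no induction on the Weierstrass order.

As by-products we get stabilisation on a whole ball around $y$ and the necessity of (LH).

The individual tools are classical. Fields defined by families of supports go back to Rayner [R]. The choice of a dominant degree is the Ostrowski–Kaplansky argument [K]. Linearising along a solution appears in [Ma]. Differentiating an equation to make it quasi-linear and then using its indicial polynomial is standard [CF1, H, M]. The rescaled derivation in §2.3 is a variant of the one in [M].

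## 2. Preliminaries

### 2.1. Substitution

Neumann's lemma [N] states the following. If $X,Y\subseteq\Gamma$ are well ordered, then so is $X+Y$, and each of its elements has finitely many representations $\xi+\eta$ with $\xi\in X$, $\eta\in Y$. If moreover $X\subseteq\Gamma_{>0}$, then $\langle X\rangle$ is well ordered, and each of its elements is the sum of only finitely many finite sequences from $X$. In particular, all members of $\mathcal E$ are well ordered.

Let $H\in K[[Z]]$ have well-ordered support, and put $v(H)=\min\operatorname{Supp}H$. Let $x\in\mathfrak m^{n+1}$, and let $C$ be a square matrix with entries of valuation $\ge0$. By Neumann's lemma, $H(x+CZ)$ can be multiplied out, with finitely many contributions to each monomial $t^\gamma Z^I$. Such substitutions therefore compose in the usual way, and
$$\operatorname{Supp}H(x+CZ)\subseteq\operatorname{Supp}H+\langle\operatorname{Supp}x\cup\operatorname{Supp}C\rangle.\tag{1}$$
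The case $C=0$ is evaluation at $x$.

If $H\ne0$ and $\det C\neq0$, then $H(x+CZ)\ne0$. Indeed, translation by $x$ is undone by translation by $-x$, and $Z\mapsto CZ$ acts injectively in each degree.

### 2.2. Tame sets

Call $S\subseteq\Gamma$ *tame* if $S\subseteq\gamma+X$ for some $\gamma\in\Gamma$ and $X\in\mathcal E$. Let $L\subseteq K$ be the set of series with tame support.

**Lemma 2.**

*(a) Every tame $S\subseteq\Gamma_{\ge0}$ lies in a member of $\mathcal E$. If $S\subseteq\Gamma_{>0}$, this member can be chosen inside $\Gamma_{>0}$.*

*(b) Finite sets are tame. Subsets, translates, finite sums and finite unions of tame sets are tame. If $S\subseteq\Gamma_{\ge0}$ is tame, so is $\langle S\rangle$.*

*(c) $L$ is a differential subfield of $K$ containing every $t^\gamma$ and every $\ell_k$.*

*Proof.* (a) If $S\subseteq\gamma+X$, then $S\subseteq X_{\ge-\gamma}+\gamma\in\mathcal E$. If $S\subseteq\Gamma_{>0}$, choose $\mu>0$ with $S\subseteq\Gamma_{\ge\mu}$. Then $S-\mu$ lies in some $Y\in\mathcal E$, and $S\subseteq Y+\mu=Y_{\ge-\mu}+\mu\in\mathcal E$.

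(b) Singletons, subsets, translates and sums are clear, and the claim about $\langle S\rangle$ follows from (a). After a common translation, two tame sets lie in $\Gamma_{\ge0}$, hence in some $X,Y\in\mathcal E$. Their union then lies in $\langle X\rangle+\langle Y\rangle$.

(c) Use (b), the geometric series for inverses, and $\operatorname{Supp}a'\subseteq\operatorname{Supp}a+\bigcup_k\operatorname{Supp}\ell_k$. ∎

### 2.3. A rescaled derivation

For a given $k\in\{1,\dots,r\}$, put
$$Dh=h'/\ell_k,\qquad Jh=(h,Dh,\dots,D^nh),\qquad\Delta=\{\beta\in\Gamma:\beta_1=\dots=\beta_{k-1}=0\}.$$
The derivation $D$ and its powers act term by term, and $Dt_k^s=s\,t_k^s$ for real $s$.

**Lemma 3.**

*(a) Let $\beta\in\Delta$ and $c\in\mathbb R$, possibly zero. If $h\in t^\beta(c+\mathfrak m)$, then $D^ih\in t^\beta(c\beta_k^i+\mathfrak m)$ for all $i\ge0$.*

*(b) There is a tame $T\subseteq\Gamma_{\ge0}$ such that $\operatorname{Supp}Jh\subseteq\operatorname{Supp}h+T$ whenever $\operatorname{Supp}h\subseteq\Delta$.*

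*Proof.* (a) For $\beta\in\Delta$, (HD3) gives
$$Dt^\beta=t^\beta\sum_{j\ge k}\beta_j\ell_j/\ell_k\in t^\beta(\beta_k+\mathfrak m).$$
In particular, $Dt^\gamma\in\mathfrak m$ for positive $\gamma\in\Delta$. A positive $\gamma\notin\Delta$ exceeds $e_k$, so (LH) gives $v(Dt^\gamma)\ge v(Dt_k)=e_k>0$. Hence $D\mathfrak m\subseteq\mathfrak m$. By Leibniz's rule, $D$ maps $t^\beta(c+\mathfrak m)$ into $t^\beta(c\beta_k+\mathfrak m)$. Now iterate.

(b) The set $\bigcup_j\operatorname{Supp}(\ell_j/\ell_k)$ is tame and contains $0$. Let $U$ be the sum of $n$ copies of it. Then $\operatorname{Supp}Jt^\beta\subseteq\beta+U$. For $\beta\in\Delta$, part (a) also gives $\operatorname{Supp}Jt^\beta\subseteq\Gamma_{\ge\beta}$. So $T=U_{\ge0}$ works. ∎

## 3. Proof of Theorem 1

Applying (LH) repeatedly gives
$$v(u)\ge v(y)\ \Longrightarrow\ v(u^{(i)})\ge v(y^{(i)})>0\qquad(0\le i\le n).\tag{2}$$
In particular, all the values $F[u]$ in the theorem are defined.

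If $y\in L$, then case 1 holds by Lemma 2(a). Assume $y\notin L$, and put
$$A=\{\alpha\in\operatorname{Supp}y:\ y_{<\alpha}\in L\}.$$
This is an initial segment of $\operatorname{Supp}y$. By Lemma 2(a), it suffices to find $\alpha\in A$ for which the valuation statement of case 2 holds.

The set $A$ is not tame. Otherwise $\operatorname{Supp}y\setminus A$ would be nonempty, and its least element would belong to $A$. On the other hand, $A_{\le\alpha}$ is tame for each $\alpha\in A$. Therefore
$$A_{>\alpha}\text{ is not tame for any }\alpha\in A.\tag{3}$$
In particular, $A$ is nonempty and has no largest element.

### Step 1. One change of variable

Let $k$ be the first index such that the coordinate $\alpha_k$ is not eventually constant as $\alpha$ increases in $A$. Use the notation of §2.3 for this $k$. Choose $\rho\in A$ such that the first $k-1$ coordinates are constant on $A_{\ge\rho}$. On this set $\alpha_k$ is nondecreasing and not eventually constant, so it eventually avoids any given finite set of reals.

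Choose $\sigma\in A_{>\rho}$ with $\sigma_k>\rho_k$, and write
$$y=y_{\le\sigma}+t^\sigma z,\qquad B=A_{>\sigma}-\sigma .$$
Then $z\in\mathfrak m$, and $B\subseteq\Delta_{>0}$ is an initial segment of $\operatorname{Supp}z$. Also $z_{\le\beta}\in L$ for all $\beta\in B$. Below, "for large $\beta$" means for all $\beta$ in some nonempty final segment of $B$.

Since $h'=\ell_kDh$, repeated differentiation gives
$$\operatorname{jet}(t^\sigma h)=C\,Jh\qquad(h\in K),$$
where $C=(c_{ij})_{0\le i,j\le n}$ is a triangular matrix over $L$ with diagonal entries $t^\sigma\ell_k^{\,i}\neq0$.

We claim that every $c_{ij}$ lies in $\mathfrak m$. Take $h=t_k^s$ with $\rho_k-\sigma_k<s<0$. Then $v(t^\sigma h)>\rho\ge v(y)$, so (2) gives
$$\sum_jc_{ij}s^j=t_k^{-s}\,(t^\sigma h)^{(i)}\in\mathfrak m .$$
Taking $n+1$ distinct values of $s$ and inverting a real Vandermonde matrix proves the claim.

We may therefore define
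$$G(Z)=F(\operatorname{jet}y_{\le\sigma}+CZ).$$
By §2.1 and Lemma 2, $G$ is nonzero and has tame support. By Lemma 3(a), $J\mathfrak m\subseteq\mathfrak m^{n+1}$, and so
$$F[y+t^\sigma h]=G(Jz+Jh)\qquad(h\in\mathfrak m).\tag{4}$$

### Step 2. The dominant degree

Write $G(Jz+Z)=\sum_{d\ge0}G_d(Z)$, with $G_d$ homogeneous of degree $d$, and put $\nu_d=v(G_d)$. This series is nonzero and has well-ordered support. So some $\nu_N$ is finite and least among the $\nu_d$. For $d>N$ and $\beta>0$ we have $\nu_d+d\beta>\nu_N+N\beta$.

Consider the finitely many functions $\beta\mapsto\nu_d+d\beta$ with $d\le N$ and $\nu_d<\infty$. The difference of any two is strictly monotone. Since $B$ has no largest element, each difference has a constant nonzero sign for large $\beta$. Hence there is an $m$ with $\nu_m<\infty$ such that, for large $\beta$,
$$\nu_d+d\beta>\nu_m+m\beta\qquad\text{for all }d\ne m.\tag{5}$$

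Suppose $m=0$, and fix $\beta\in B$ satisfying (5). By (4), $F[y]=G_0$, which has valuation $\nu_0<\infty$. If $v(h)\ge\beta$, then Lemma 3(a) gives
$$v(G_d(Jh))\ge\nu_d+d\beta>\nu_0\qquad(d\ge1).$$
So $v(F[y+t^\sigma h])=\nu_0$ by (4). This is case 2, with $\alpha=\sigma+\beta\in A$.

### Step 3. The dominant degree cannot be positive

Suppose $m\ge1$. Multiplying $G$ by $t^{-\nu_m}$, we may assume $\nu_m=0$. Choose a monomial $Z^IZ_j$ of $G_m$, with $|I|=m-1$, whose coefficient has valuation $0$. Put $H=\partial^{|I|}G/\partial Z^I$. Its support lies in that of $G$, so it is tame.

Write $H(Jz+Z)=\sum_dH_d(Z)$ in homogeneous parts. Then $H_d=\partial^{|I|}G_{d+m-1}/\partial Z^I$, so $v(H_d)\ge\nu_{d+m-1}$. By the choice of $I$ and by (5), for large $\beta$,
$$v(H_1)=0,\qquad v(H_d)+d\beta>\beta\quad\text{for all }d\ne1.\tag{6}$$
Write $H_1\equiv\sum_ip_iZ_i\pmod{\mathfrak m}$ with real $p_i$. The polynomial $P(X)=\sum_ip_iX^i$ is nonzero, so it has finitely many roots. Fix $\tau\in B$ such that (6) holds and $P(\beta_k)\ne0$ for all $\beta\in B_{\ge\tau}$.

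We now compute $H(Jz_{<\beta})$ in two ways, for $\beta\in B_{>\tau}$.

**Expanding at $z$ gives its valuation.** We have
$$H(Jz_{<\beta})=\sum_dH_d(-Jz_{\ge\beta}),\qquad z_{\ge\beta}\in t^\beta(z_\beta+\mathfrak m),\qquad z_\beta\neq0 .$$
By Lemma 3(a) and (6), the term with $d=1$ lies in $t^\beta(-z_\beta P(\beta_k)+\mathfrak m)$, and all other terms have valuation greater than $\beta$. Hence
$$v\big(H(Jz_{<\beta})\big)=\beta.\tag{7}$$

**Expanding at $z_{\le\tau}$ controls its support.** Put
$$H^*(Z)=t^{-\tau}H(Jz_{\le\tau}+t^\tau Z).$$
Its support is tame by (1), because $z_{\le\tau}\in L$.

Its support also lies in $\Gamma_{\ge0}$. Indeed, by (6) with $\beta=\tau$, this is true of
$$t^{-\tau}H(Jz+t^\tau Z)=\sum_dt^{(d-1)\tau}H_d(Z).$$
The series $H^*$ is the translate of this one by $-t^{-\tau}Jz_{>\tau}$. That vector lies in $\mathfrak m^{n+1}$ by Lemma 3(a), so (1) applies.

Thus $M=\langle\operatorname{Supp}H^*\cup T\rangle$ is a tame monoid, where $T$ is the set from Lemma 3(b). We show by induction along the well-ordered set $B_{>\tau}$ that $\beta-\tau\in M$ for each of its elements $\beta$.

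Put $h=z_{<\beta}-z_{\le\tau}$. Its support consists of the elements of $B_{>\tau}$ below $\beta$, so it lies in $\tau+M$ by the induction hypothesis. By Lemma 3, the vector $x=t^{-\tau}Jh$ lies in $\mathfrak m^{n+1}$ and has support in $M$. By (1),
$$H^*(x)=t^{-\tau}H(Jz_{<\beta})$$
has support in $M$. By (7), its valuation is $\beta-\tau$. Hence $\beta-\tau\in M$.

It follows that $A_{>\sigma+\tau}\subseteq\sigma+\tau+M$ is tame, contradicting (3). Therefore $m=0$, and Step 2 completes the proof. ∎

**Remark (polynomial equations).** Suppose $F$ is a polynomial and $y\in K$ is arbitrary. Since $v(a')\ge v(a)+v(\ell_1)$, we have $\operatorname{jet}(t^\gamma y)\in\mathfrak m^{n+1}$ for sufficiently large $\gamma\in\Gamma$. The map $u\mapsto F[t^{-\gamma}u]$ is given by a nonzero differential polynomial over $L$. Apply Theorem 1 to this polynomial and to $t^\gamma y$. We obtain the same dichotomy for $y$, with "is tame" in place of "$\subseteq R$". By Lemma 2(a), this is the result of [M, §4.3].

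## 4. L'Hospital's rule is necessary

This section is not used in the proof above. The definition of a Hardy type derivation in [M, §2.2] consists of the formula for $a'$, condition (HD3), and

- **(HD2)** $v(t_1')>\dots>v(t_r')$.

These do not imply (LH). For example, take $r=2$, $t_1'=t_1$ and $t_2'=t_1^{1/2}t_2$. Both (HD2) and (HD3) hold, but (LH) fails for $a=t_1^{1/4}$ and $b=t_2$. Here $t_2\exp(-2t_1^{1/2})$ has derivative zero, and sums of its real powers give solutions of $y'=0$ with uncontrolled support. Every failure of (LH) has this effect.

**Proposition 4.** *Suppose (HD2) and (HD3) hold and (LH) fails. Then the equation $y'=0$ has a solution $y\in\mathfrak m$ whose support is not tame. So the conclusion of Theorem 1, and that of the main theorem of [M], fails for $F=Z_1$.*

*Proof.* For $\alpha\ne0$, let $i(\alpha)$ be the position of its first nonzero coordinate. Put $\lambda_j=v(\ell_j)$. The hypotheses say that
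$$0<\lambda_{j+1}-\lambda_j<e_j-e_{j+1},$$
so $i(\lambda_{j+1}-\lambda_j)\ge j$. Let $k$ be the least $j$ for which equality holds, or $k=r$ if there is none.

Dividing the derivation by $\ell_k$ affects neither (LH) nor the solutions of $y'=0$. So in constructing solutions we may assume $\lambda_k=0$. Then, for each $j\le k$, the first $j$ coordinates of $\lambda_j$ vanish.

By (HD3), $(t^\alpha)'$ has valuation $\varphi(\alpha)=\alpha+\lambda_{i(\alpha)}$. For $j\le k$, the map $\varphi$ translates the convex set $\{\alpha>0:i(\alpha)=j\}$ onto itself. It is therefore an increasing bijection of the final segment $\Omega=\{\alpha>0:i(\alpha)\le k\}$ of $\Gamma$. Consequently
$$v(a')=\varphi(v(a))\qquad\text{whenever }v(a)\in\Omega.\tag{8}$$
If $k=r$, this gives (LH). Hence $k<r$, and $\lambda_{k+1}\in\Omega$.

We construct $u$ with $\operatorname{Supp}u\subseteq\Omega$ and $u'=\ell_{k+1}$ by transfinite recursion, starting from $0$. If the current remainder $\ell_{k+1}-u'$ has valuation $\gamma<\infty$, add to $u$ the real multiple of $t^{\varphi^{-1}(\gamma)}$ that cancels the remainder's leading term. At limit stages, sum the terms already chosen. By (8), the successive values of $\gamma$ and the chosen exponents increase strictly within $\Omega$. So the recursion stops, with remainder zero.

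For a well-ordered set $S\subseteq\mathbb R_{>0}$, put
$$y=\sum_{s\in S}t_{k+1}^s\exp(-su)\in\mathfrak m .$$
The sum exists by Neumann's lemma, and each summand has derivative zero. Since $\operatorname{Supp}u\subseteq\Omega$, the exponents of $y$ outside $\Omega$ are exactly the $se_{k+1}$ with $s\in S$.

Well-ordered subsets of $\mathbb R$, and hence of $\Gamma$, are countable. So the $\mathbb Q$-span $V$ of the supports of the original $\ell_j$ is countable. Each elementary transformation introduces at most one new generator, so every tame set spans a finite-dimensional $\mathbb Q$-space modulo $V$. Choose $S=\{s_1<s_2<\cdots\}$ so that the $s_ie_{k+1}$ are $\mathbb Q$-linearly independent modulo $V$. Then $\operatorname{Supp}y$ is not tame. ∎

Thus, among the derivations allowed by the definition in [M], Theorem 1 covers exactly those for which the theorem is true.
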